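# The symmetries of all orders of the Fokker–Planck equation in periodic force fields

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

We find all generalized symmetries of the kinetic Fokker–Planck (Kramers) equation with an arbitrary smooth periodic or almost periodic potential, in every dimension. They are generated by the operators of independent subsystems and the first-order symmetries of force-free directions. The same holds for Toda potentials and for non-conservative periodic forces without shear. Periodic shear forces can have hidden symmetries of arbitrarily high order.

## 1. The symmetries of the Fokker–Planck equation in a force field

We study independent Brownian particles in $d$-dimensional space. Each particle is subject to linear damping, velocity diffusion and an outer force that depends on its position.

Tanski [1] listed the point symmetries for $d=3$ and zero force. For $d=1$, point symmetries in the presence of a force were studied by Spichak and Stogny [2]. Koval, Bihlo and Popovych [3] reduced the most symmetric of these equations to the Kolmogorov equation $u_t+xu_y=u_{xx}$.

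The closest earlier result known to us is due to D. Popovych, Koval and R. Popovych [4]. They found all generalized symmetries of the Kolmogorov equation and showed that the linear ones form a Weyl algebra. That equation describes one-dimensional motion and has linear drift.

Here the order of the symmetry and the dimension are arbitrary. The force is nonlinear and need not separate into one-dimensional parts.

The equation is

$$\frac{\partial n}{\partial t}=Ln,\qquad L=k\Delta_v-v\cdot\partial_x+(av-F(x))\cdot\partial_v+da, \tag{1}$$

where

$n(t,x,v)$ is the density;

$x,v\in\mathbb R^d$ are position and velocity;

$a\in\mathbb R$ and $k>0$ are the damping and diffusion coefficients;

$F$ is a smooth force field.

A *generalized symmetry* is a field $\varphi\,\partial/\partial n$ in which $\varphi$ depends smoothly on $t,x,v,n$ and finitely many $x,v$-derivatives of $n$, and satisfies (1) by virtue of (1) [5]. A point symmetry has

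$$\varphi=\delta n-\delta t\,Ln-\delta x\cdot n_x-\delta v\cdot n_v .$$

Symmetries are defined for all $x,v$ and for $t$ in an interval around $0$. We allow complex coefficients, and the dot product is bilinear.

The results follow. The proofs are in APPENDICES 1–3.

Let $S$ be the set of linear differential operators $R$ in $x,v$, with smooth coefficients, whose iterated commutators $(\operatorname{ad}L)^jR$, $j\ge0$, span a finite-dimensional space.

**Theorem 1.** *For every smooth $F$, the set $S$ is an algebra, and the generalized symmetries of (1) are exactly*

$$\varphi=Qn+A,\qquad Q=\exp(t\operatorname{ad}L)R, \tag{2}$$

*where $R\in S$ and $A(t,x,v)$ is a solution of (1).*

The *symmetry operator* $Q$ maps solutions to solutions. The linearity assertion is in the spirit of the theorem of Shapovalov and Shirokov [6]; we prove it directly. The main task is to find $S$.

We consider two classes of forces:

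- $F$ and all its derivatives are almost periodic in the sense of Bohr. This includes every smooth periodic field.
- $F$ is a constant plus a finite sum of real exponentials.

In both cases $F$ has an expansion

$$F\sim \text{const}+\sum f\,e^{\lambda\cdot x}, \tag{3}$$

with amplitudes $f\ne0$ and frequencies $\lambda\ne0$ in $i\mathbb R^d$ or $\mathbb R^d$.

Let $N$ be the space of vectors $e$ with $(e\cdot\partial_x)F\equiv0$, and put $\nu=\dim N$. Thus $N$ is the orthogonal complement of the frequencies. We say that $F$ has *no shear* if

$$e\cdot F\ \text{ is constant for every } e\in N. \tag{4}$$

Every potential force satisfies (4), because its Jacobian matrix is symmetric. Every force with $N=0$ satisfies it too.

Two terms $(\lambda,f)$ and $(\mu,g)$ are *linked* if one of $\lambda\cdot\mu$, $f\cdot\mu$, $g\cdot\lambda$ is nonzero. Chains of links divide the terms into classes. The real directions of the frequencies in these classes span mutually orthogonal subspaces $U_1,\dots,U_m$, which we call *blocks*.

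Under (4), each amplitude lies in the complexification of its own block. So the component of $F$ in $U_j$ depends only on the coordinates in $U_j$, and the component $F_N$ in $N$ is constant. Hence

$$L=L_1+\dots+L_m+L_N, \tag{5}$$

where each summand is the operator (1) in its own variables.

The basic symmetry operators are listed below. Formulas (7)–(10) are written for $a\neq0$ and $F_N=0$; when $a\ne0$, a uniformly moving frame removes $F_N$. In them, $x_i$ runs through orthonormal coordinates on $N$.

Scaling of the density and time shifts of the separate blocks

$$1,\quad L_1,\ \dots,\ L_m. \tag{6}$$

Translations

$$\partial_{x_i}. \tag{7}$$

Galilean operators

$$\partial_{v_i}+t\,\partial_{x_i}+\frac a{2k}(ax_i+v_i). \tag{8}$$

Exponential operators

$$e^{-at}(\partial_{x_i}-a\,\partial_{v_i}), \tag{9}$$

$$e^{at}\Big(\partial_{x_i}+a\,\partial_{v_i}+\frac{a^2}{k}v_i\Big). \tag{10}$$

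The operators (7)–(10) are those of [1]. Our main result is that the list is complete at every order.

**Theorem 2.** *Let $F$ belong to one of the two classes above and have no shear. Then, for all $d\geq1$, $a\in\mathbb R$ and $k>0$,*

$$S=\mathbb C[L_1,\dots,L_m]\otimes \mathcal W, \tag{11}$$

*where $\mathcal W$ is the Weyl algebra of differential operators in $x_N,v_N$ with polynomial coefficients. In particular, for $a\ne0$ and $F_N=0$, every symmetry operator is a polynomial in (6)–(10) with constant coefficients.*

Some examples:

- For $F=0$ we have $S=\mathcal W$. So the twelve operators (7)–(10) of [1] generate all symmetry operators of the three-dimensional equation.
- The potential $\cos x_1+\cos x_2+\cos x_3$ has three blocks. Adding any nonzero multiple of $\cos(x_1+x_2+x_3)$ leaves $S=\mathbb C[L]$.
- The Toda chain $\sum e^{x_i-x_{i+1}}$ and the rotor chain $\sum\cos(x_i-x_{i+1})$ have one block, and $N$ is the direction of the centre of mass. The higher Toda integrals therefore have no counterpart for (1).

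**Corollary.** *Under the hypotheses of Theorem 2, let $d=3$ and $a\ne0$. Modulo addition of solutions, the point symmetry algebra has dimension $2$, $6$, $11$, $17$ for $\nu=0,1,2,3$. In the frame where $F_N=0$, it is spanned by $1$, $L$, the operators (7)–(10) and the rotations of $N$.*

The case $\nu=3$ is the result of [1].

The method also applies outside the two classes. Call $(\lambda,f)$, with $0\ne\lambda\in\mathbb R^d\cup i\mathbb R^d$ and $0\ne f\in\mathbb C^d$, a *mode* of $F$ if $fe^{\lambda\cdot x}$ satisfies every homogeneous linear differential equation with polynomial coefficients that $F$ satisfies. The terms of (3) are modes (APPENDIX 2).

**Theorem 3.** *Let $F$ be smooth. Suppose it has a set of modes that forms one linked class and whose frequencies span $\mathbb C^d$. Then $S=\mathbb C[L]$. This holds in particular:*

*(i) if $F$ is the sum of a polynomial field, a Schwartz field, and a field of the first class above with $N=0$ and one block;*

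*(ii) if $F=-\nabla V$ and $V$ satisfies no nontrivial homogeneous linear differential equation with polynomial coefficients. Such $V$ form a dense $G_\delta$ set in $C^\infty(\mathbb R^d)$.*

Condition (4) cannot be dropped from Theorem 2.

**Theorem 4.** *Let $m\ge3$ and $d=m+2$. Let $f_1,\dots,f_m$ be pairwise non-parallel vectors in the plane $N$ of the last two coordinates, and let*

$$F=f_1\cos x_1+\dots+f_m\cos x_m. \tag{12}$$

*Every symmetry operator of order less than $m$ is a polynomial in the operators of point symmetries. There is a symmetry operator of order $m$ that is not such a polynomial.*

This operator is given explicitly in APPENDIX 3.

## DISCUSSION

Theorem 2 resembles a result of Kozlov and Treshchev [7] for Newton's equations. They showed that a trigonometric polynomial potential on a torus has a complete set of polynomial integrals only if its spectrum lies on mutually orthogonal lines; see also [8]. The idea of testing an integral on the resonances $\lambda\cdot v=0$ comes from Poincaré's method and from their work.

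The new ingredient is that the leading part of (1) describes motion along cubic curves instead of straight lines. The projection of a cubic on a frequency has two turning points, and the Poisson bracket of the two extreme values gives a further obstruction. For this reason the first order in the force is enough, the spectrum may be infinite, and the Toda potential is no exception.

We do not classify the symmetries for purely polynomial forces, for blocks coupled by a linear force, or for general shear forces. Discrete symmetries are not considered.

## APPENDIX 1

We prove Theorems 1–3 and the Corollary. Lemmas 1–3 are in APPENDIX 2.

**Step 1. Linearity.** The symbol of an operator is obtained by writing derivatives on the right and replacing $\partial_x,\partial_v$ by $\xi,\eta$. If $R$ has symbol $\sigma$, the Leibniz rule shows that $[L,R]$ has symbol

$$2k\eta\cdot\sigma_v-v\cdot\sigma_x+\xi\cdot\sigma_\eta+a(v\cdot\sigma_v-\eta\cdot\sigma_\eta)-F\cdot\sigma_v+k\Delta_v\sigma+\sum_{\alpha\ne0}\frac{(\partial^\alpha F\cdot\eta)}{\alpha!}\,\partial_\xi^\alpha\sigma. \tag{A1-1}$$

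Let $\varphi$ be a symmetry and $Q=\sum(\partial\varphi/\partial n_\alpha)\partial^\alpha$ its linearization. Linearizing the symmetry condition gives

$$Q_t=[L,Q], \tag{A1-2}$$

where derivatives of the coefficients are total derivatives.

Split the symbol of $Q$ into parts $\sigma_j$ of degree $j$ in $(\xi,\eta)$. Only the first term of (A1-1) raises this degree. So (A1-2) expresses $\eta\cdot\partial_v\sigma_j$ through the $\sigma_i$ with $i>j$.

Suppose those $\sigma_i$ are independent of $n$ and its derivatives, and polynomial in $v$. Multiplication by $\eta\cdot\theta$ is injective for $\theta\ne0$. By Lemma 1, all total $v$-derivatives of $\sigma_j$ of sufficiently high order vanish.

A function that depends on $n$ or its derivatives cannot have this property. Indeed, if $n_\alpha$ is its highest argument in the graded lexicographic order, its $r$-th total $v_1$-derivative depends on $\partial_{v_1}^rn_\alpha$.

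By descending induction, the coefficients of $Q$ depend only on $t,x,v$. They are polynomial in $v$, with degrees bounded in terms of the order of $Q$. Thus $\varphi=Qn+A$, and $A$ solves (1).

**Step 2. Weights.** Put

$$c_0=x,\qquad c_1=v,\qquad c_2=-2k\eta,\qquad c_3=2k\xi,$$

give $c_i$ the weight $i$, and write $\partial_i$ for the gradient in $c_i$. The *leading symbol* of an operator is the part of its symbol of highest weight. Leading symbols multiply under composition. The leading symbol of $-2kL$ is

$$H=c_1\cdot c_3-\tfrac12\,c_2\cdot c_2 .$$

By (A1-1), $-\operatorname{ad}L$ acts on symbols as $D+E+B$ plus terms that lower the weight by at least two. Here

$$D=c_1\cdot\partial_0+c_2\cdot\partial_1+c_3\cdot\partial_2,\qquad E=a(c_2\cdot\partial_2-c_1\cdot\partial_1),$$

$$B=F\cdot\partial_1+\sum_i\Big(\frac{\partial F}{\partial x_i}\cdot c_2\Big)\frac{\partial}{\partial c_{3,i}}$$

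change the weight by $1$, $0$ and $-1$ respectively.

On symbols of a fixed weight, $D$ is a matrix of constant-coefficient differential operators in $x$. Replacing $\partial_x$ by $\theta\ne0$ gives an injective matrix, since $c_1\cdot\theta$ raises the polynomial degree and the other two terms preserve it. So Lemma 1 applies to every power of $D$.

Let $S_w$ consist of the operators $R$, with coefficients polynomial in $v$, such that every $(\operatorname{ad}L)^jR$ has weight at most $w$. Let $R\in S_w$ have symbol $q+q'+q''+\dots$, with parts of weights $W,W-1,W-2,\dots$. Take $j=w+3$. The parts of $(\operatorname{ad}L)^jR$ of weights $W+j$, $W+j-1$ and $W+j-2$ vanish.

The first of these conditions is

$$D^jq=0. \tag{A1-3}$$

By Lemma 1, $q$ is polynomial in $x$ as well, of degree bounded in terms of $w$. Hence $S_w$ is finite-dimensional.

By Step 1 and (A1-2), a symmetry operator $Q(t)$ stays in one $S_w$. So (A1-2) is a linear ordinary differential equation in $S_w$, and (2) follows. Conversely, for $R\in S$ formula (2) solves (A1-2), so $S=\bigcup S_w$. Products of solutions of (A1-2) are solutions, so $S$ is an algebra. **Theorem 1 is proved.**

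The second condition expresses $D^jq'$ through $D$, $E$ and $q$, so $q'$ is a polynomial too. The third then says that

$$D^jq''+\Phi[F]\ \text{ is a polynomial},\qquad \Phi[F]=\sum_{i=0}^{j-1}D^{j-1-i}BD^iq. \tag{A1-4}$$

Note that $\Phi$ is a linear differential operator in $F$ with polynomial coefficients.

**Step 3. The condition imposed by one mode.** Let $(\lambda,f)$ be a mode and $G=fe^{\lambda\cdot x}$. Choose a coordinate derivative $\partial=\partial/\partial x_l$ with $\lambda_l\ne0$. It is bijective on functions of the form $e^{\lambda\cdot x}\times$ polynomial, and it commutes with $D$.

Lemma 1 gives a constant-coefficient operator $T$ in $x$ with $TD^j=\partial^r$ on symbols of weight $W-2$. Then $\partial^r-D^jT$ annihilates $D^jq''$. By (A1-4), for large $r'$,

$$\partial^{r'}(\partial^r-D^jT)\,\Phi[F]=0 .$$

By the definition of a mode, $G$ satisfies the same equations. Inverting $\partial$, we obtain

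$$\Phi[G]=D^j(e^{\lambda\cdot x}\rho)\quad\text{with a polynomial }\rho. \tag{A1-5}$$

Regard $c=(c_0,c_1,c_2,c_3)$ as the cubic curve

$$c(t)=c_0+c_1t+c_2t^2/2+c_3t^3/6 .$$

From now on $t$ is the parameter on this curve, and a prime on $c,y,z,p$ means $d/dt$. Introduce the Poisson bracket

$$\{g,h\}=\partial_3g\cdot\partial_0h-\partial_0g\cdot\partial_3h-\partial_2g\cdot\partial_1h+\partial_1g\cdot\partial_2h .$$

Direct calculation gives

$$Dh=\{H,h\},\qquad Bh=\{h,F\cdot c_2\},\qquad \{\lambda\cdot c(t_1),\mu\cdot c(t_2)\}=\frac{\lambda\cdot\mu}{6}(t_1-t_2)^3. \tag{A1-6}$$

Write $h^t=h(c(t),c'(t),c''(t),c'''(t))$. This substitution is the flow of $D$, so it preserves the bracket, and $(Dh)^t=dh^t/dt$. Put

$$y=\lambda\cdot c(t),\qquad z=f\cdot c(t),$$

so that $(G\cdot c_2)^t=z''e^y$.

We work modulo $t$-derivatives of functions $e^y\times$ (polynomial in $t,c$). Integration by parts gives

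$$t^{j-1}\Phi[G]^t\equiv(-1)^{j-1}(j-1)!\,\Big\{\sum_{i<j}\frac{(-t)^i}{i!}(D^iq)^t,\ z''e^y\Big\}.$$

By (A1-3) the sum equals $(q^{-t})^t=q$. By (A1-5) the left side is $t^{j-1}$ times a $j$-th derivative, so it is congruent to zero. Therefore there is a polynomial $p(t,c)$ such that

$$\{q,z''\}+z''\{q,y\}=p'+y'p. \tag{A1-7}$$

**Step 4. Turning points.** Split $q=q_s+q_{s-1}+\dots$ and $p$ by total degree in $c$. Write $\delta=\{q_s,\cdot\}$. The left side of (A1-7) has degree at most $s$, so $p$ has degree at most $s-1$.

The terms of degree $s$ give $z''\,\delta y=y'p_{s-1}$. The polynomial $y'$ is irreducible in $\mathbb C[t,c]$ and does not divide $z''$. Hence

$$\delta y=\tau y',\qquad p_{s-1}=\tau z'', \tag{A1-8}$$

with a polynomial $\tau(t,c)$ of degree at most one in $t$.

For generic $c$, the quadratic $y'$ has two distinct roots $t_\pm$, locally analytic in $c$. Put $y_\pm=y(t_\pm)$. Since $y'(t_\pm)=0$, the differential of $y_\pm$ can be computed with $t$ held fixed. So (A1-8) and (A1-6) give

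$$\delta y_\pm=0,\qquad \{y_+,y_-\}=\frac{\lambda\cdot\lambda}{6}(t_+-t_-)^3 .$$

Here $\lambda\cdot\lambda\neq0$. By the Jacobi identity, $\delta(t_+-t_-)=0$.

On the other hand, applying $\delta$ to $y'(t_\pm)=0$ and using (A1-8) gives $\delta t_\pm=-\tau(t_\pm)$. Thus $\tau(t_+)=\tau(t_-)$, and **$\tau$ is independent of $t$**. Denote it by $\tau_\lambda$.

Next let $\lambda,\mu$ be frequencies of two modes with $\lambda\cdot\mu\ne0$. If they are parallel, clearly $\tau_\lambda=\tau_\mu$. Otherwise take one turning point of $\lambda\cdot c(t)$ and one of $\mu\cdot c(t)$. These are generically distinct, and the same bracket argument gives

$$\tau_\lambda=\tau_\mu. \tag{A1-9}$$

Finally, the terms of degree $s-1$ in (A1-7) give

$$\delta z''-\tau_\lambda z'''=-z''\{q_{s-1},y\}+y'p_{s-2}. \tag{A1-10}$$

**Step 5. The form of $q_s$.** Fix a set of modes, and let $N$ be the orthogonal complement of their frequencies. First group the modes using only the relation $\lambda\cdot\mu\ne0$. This gives an orthogonal decomposition

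$$\mathbb R^d=V_1\oplus\dots\oplus V_l\oplus N .$$

A superscript $(i)$ or $N$ denotes projection on the complexified summand, and $H^{(i)}=H(c^{(i)})$.

By (A1-8) and (A1-9), $\delta c^{(i)}(t)=\tau_i\,dc^{(i)}/dt$ for a polynomial $\tau_i(c)$. This says that the gradient of $q_s$ in the variables $c^{(i)}$ is $\tau_i$ times the gradient of $H^{(i)}$.

The nonzero level sets of $H^{(i)}$ are smooth connected complex quadrics. So, with the other variables fixed, $q_s$ is constant on them. The level $h$ contains the point $c^{(i)}=(0,e,0,he)$, where $e\in V_i$ is a unit vector. Evaluating there shows that $q_s$ is polynomial in $H^{(i)}$. Doing this for each $i$, we get

$$q_s=P(H^{(1)},\dots,H^{(l)},c^N),\qquad \tau_i=\partial P/\partial H^{(i)}, \tag{A1-11}$$

with a polynomial $P$.

Now suppose that all amplitudes are orthogonal to $N$. Take a mode whose frequency belongs to $V_i$ and for which $f^{(j)}\ne0$ for some $j\ne i$. Put $t=0$ in (A1-10). We find

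$$\sum_r(\tau_r-\tau_i)\,f^{(r)}\cdot c_3^{(r)}=0\quad\text{whenever}\quad\lambda\cdot c_1=f\cdot c_2=0. \tag{A1-12}$$

On this subspace, $c^N$, the nonzero vectors $c_3^{(r)}$ and the values $H^{(r)}$ can be prescribed independently, as follows:

1. Put $c_1^{(i)}=0$ and choose $c_2^{(i)}$ to give the required $H^{(i)}$.
2. Choose $c_2^{(j)}$ so that $f\cdot c_2=0$, and put the remaining $c_2^{(r)}$ equal to zero.
3. Choose $c_1^{(r)}$, $r\ne i$, to give the required $H^{(r)}$.

Each $\tau_r$ depends only on the values $H^{(1)},\dots,H^{(l)}$ and on $c^N$. Hence (A1-12) forces $\tau_j=\tau_i$.

So $P$ has equal partial derivatives in the $H^{(i)}$ of any one linked class. We conclude that **$q_s$ is a polynomial in $c^N$ and $H_1,\dots,H_m$**, where $H_j$ is the form $H$ of the block $U_j$.

**Step 6. Completion.** Under the hypotheses of Theorem 2, take the terms of (3) as modes, by Lemma 2. Their amplitudes are orthogonal to $N$ by (4).

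Each $L_j$ commutes with $L$. For coordinates along $N$,

$$[L,x_i]=-v_i,\quad [L,v_i]=2k\partial_{v_i}+av_i-F_i,\quad [L,\partial_{v_i}]=\partial_{x_i}-a\partial_{v_i},\quad [L,\partial_{x_i}]=0. \tag{A1-13}$$

So the right side of (11) lies in $S$. The leading symbols of its generators are constant multiples of the $H_j$ and of the components of $c^N$. These are algebraically independent, which justifies the tensor product.

Let $R\in S$. By Step 5, some element of the right side of (11) has leading symbol exactly $q_s$. Subtracting it from $R$ either lowers the weight $W$, or keeps $W$ and lowers $s$. Induction on $(W,s)$ proves (11).

For $a\neq0$ and $F_N=0$, relations (A1-13) show that (7)–(10) satisfy (A1-2). At $t=0$ they generate $\mathcal W$. **Theorem 2 is proved.**

Under the hypothesis of Theorem 3 we have $N=0$ and $m=1$. Then $q_s$ is a multiple of a power of $H$, and the same induction gives $S=\mathbb C[L]$. Cases (i) and (ii) follow from Lemmas 2 and 3. **Theorem 3 is proved.**

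For the Corollary, the case $\nu=3$ is [1], so let $\nu<3$. By Theorem 2, a symmetry operator is a polynomial in the $L_j$ whose coefficients are symmetry operators of the free equation on $N$. For a point symmetry, the second-order part is $-k\,\delta t\,\Delta_v$. Comparing highest derivatives gives

$$Q=g(L_1+\dots+L_m)+Q_0,$$

where $g$ has order zero and $Q_0$ involves only $t,x_N,v_N$.

By (A1-1), $g_v=0$ and then $g_t+v\cdot g_x=0$, so $g$ is constant. Hence $Q-gL$ is a first-order symmetry operator in the variables $t,x_N,v_N$. It is also a symmetry operator of the force-free three-dimensional equation, so it appears in the list of [1]. That list contains $1+4\nu+\nu(\nu-1)/2$ independent operators of this kind. Adding $L$ gives the stated dimensions. ∎

## APPENDIX 2

The first lemma is a standard criterion for systems of finite type.

**Lemma 1.** *Let $M(\theta)$ be a polynomial matrix that is injective for every $\theta\in\mathbb C^d\setminus\{0\}$. There is an $r$ such that for each $|\beta|=r$ some polynomial matrix $T_\beta$ satisfies $T_\beta M=\theta^\beta I$. Consequently, if $M(\partial)g$ is a polynomial of degree at most $b$, then all derivatives of $g$ of order $r+b+1$ vanish. The same holds for total derivatives.*

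*Proof.* The maximal minors of $M$ have no common zero except possibly $0$. By the Nullstellensatz, their ideal contains all monomials of some degree $r$. For each such minor $\Delta$, Cramer's rule gives a polynomial matrix $T$ with $TM=\Delta I$. Taking combinations gives $T_\beta$. Finally, $\partial^\beta g=T_\beta(\partial)M(\partial)g$, and this uses only that the derivatives commute. ∎

**Lemma 2.** *The terms of (3) are modes of $F$. In the almost periodic case they remain modes after a polynomial field and a Schwartz field are added to $F$.*

*Proof.* For finite exponential sums, this follows from the linear independence of the functions $x^\alpha e^{\lambda\cdot x}$.

Let $F_0$ and all its derivatives be almost periodic, and let $(\lambda,f)$ be a term of $F_0$. Suppose an operator $K$ with polynomial coefficients annihilates the sum of $F_0$, a polynomial field and a Schwartz field.

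Choose $l$ with $\lambda_l\neq0$. For large $r$, the operator

$$K_1=\partial_{x_l}^rK=\sum x^\alpha K_\alpha(\partial)$$

annihilates the polynomial field. So $\sum x^\alpha G_\alpha$ decreases rapidly, where the functions $G_\alpha=K_\alpha(\partial)F_0$ are almost periodic.

Suppose some $G_\alpha$ is nonzero, and let $b$ be the largest $|\alpha|$ for which this happens. For any $x$ and $e\ne0$, the almost periodic function

$$s\mapsto\sum_{|\alpha|=b}e^\alpha G_\alpha(x+se)$$

tends to zero at infinity, so it vanishes identically. Taking $s=0$ and varying $x$ and $e$ shows that all $G_\alpha$ with $|\alpha|=b$ vanish, a contradiction.

Thus every $G_\alpha=0$. Taking Fourier coefficients gives $K_\alpha(\lambda)f=0$, so $K_1(fe^{\lambda\cdot x})=0$. Since $\partial_{x_l}$ is injective on $e^{\lambda\cdot x}\times$ polynomials, $K(fe^{\lambda\cdot x})=0$. ∎

**Lemma 3.** *For $V$ as in Theorem 3(ii), the pair $(\lambda,\lambda)$ is a mode of $-\nabla V$ for every real $\lambda\ne0$. Such $V$ form a dense $G_\delta$ set.*

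*Proof.* If $K\nabla V=0$, then $K\nabla$ is the zero operator, so $K(\lambda e^{\lambda\cdot x})=0$. These modes span the space and form one class.

For fixed $r$, linear independence of the functions $x^\alpha\partial^\beta V$ with $|\alpha|,|\beta|\le r$ is an open condition. It holds for $V_0=\sum e^{\lambda\cdot x}$, summed over $\lambda\in\{0,\dots,r\}^d$.

Choose points at which the determinant of the values of these functions for $V_0$ is nonzero. For $V+\varepsilon V_0$, that determinant is a polynomial in $\varepsilon$ with nonzero leading coefficient. So the condition is also dense. Baire's theorem finishes the proof. ∎

## APPENDIX 3

We prove Theorem 4.

**The hidden symmetry.** Put $\zeta=\partial_{x_N}-a\,\partial_{v_N}$ and

$$L_j=k\partial_{v_j}^2-v_j\partial_{x_j}+av_j\partial_{v_j}+a-\cos x_j\;f_j\cdot\partial_{v_N}.$$

The $L_j$ commute with each other, and $L-\sum L_j$ is the free operator on $N$. Therefore

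$$[L,\partial_{v_N}]=\zeta,\qquad [L,\zeta]=-a\zeta,\qquad [L,L_j]=-\cos x_j\;f_j\cdot\zeta,$$

$$[L,v_N]=2k\partial_{v_N}+av_N-\sum_jf_j\cos x_j .$$

Choose $e\in N$ with $e\ne0$ and $e\cdot f_1=0$. Let $\Pi=\prod_{i=2}^m(f_i\cdot\zeta)$, and let $\Pi_j$ be this product without the factor $f_j\cdot\zeta$. Define

$$R=(e\cdot v_N)\,\Pi-\sum_{j=2}^m(e\cdot f_j)\,L_j\Pi_j. \tag{A3-1}$$

This formula is modelled on a logarithmic vector field, in the sense of Saito [9], along the lines $f_j\cdot\zeta=0$.

In the commutator with $L$ the cosines cancel, leaving

$$[L,R]=2k\,(e\cdot\partial_{v_N})\,\Pi-(m-2)aR. \tag{A3-2}$$

The forms of degree $m$ in $\partial_{x_N},\partial_{v_N}$ make up a finite-dimensional space preserved by $\operatorname{ad}L$. Hence $R\in S$, and $\exp(t\operatorname{ad}L)R$ has order $m$.

Let $S'\subset S$ be the algebra generated by $L$, $\partial_{x_N}$ and $\partial_{v_N}$. These generators correspond to point symmetries. Every element of $S'$ has the form $\sum L^rg_r(\partial_{x_N},\partial_{v_N})$, so its leading symbol is a polynomial in $H,c_2^N,c_3^N$.

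Write $H^{(j)}$ for the form $H$ of the $j$-th coordinate. A polynomial in $H,c_2^N,c_3^N$ has equal derivatives in $H^{(1)}$ and $H^{(2)}$. The leading symbol of (A3-1) depends on $H^{(2)}$ but not on $H^{(1)}$. So $R\notin S'$.

**Symmetries of lower order.** It remains to show that every element of $S$ of order less than $m$ lies in $S'$. This includes all point symmetries, since their order is at most two.

Let $e_j$ be the $j$-th coordinate vector. Use the modes $(\pm ie_j,f_j)$. Formulas (A1-10) and (A1-11) did not require (4), so

$$q_s=P(H^{(1)},\dots,H^{(m)},c^N).$$

Add the identities (A1-10) for $ie_j$ and $-ie_j$. The terms with $q_{s-1}$ cancel, so $\delta z''-\tau_jz'''$ is divisible by $y'$. It has degree at most one in $t$, while $y'$ has degree two, so it vanishes.

With $b=c_3^N$ and $u=\partial P/\partial c_1^N$, this means

$$f_j\cdot\frac{\partial P}{\partial c_0^N}=0,\qquad f_j\cdot u=\tau_j\,(f_j\cdot b),\qquad j=1,\dots,m. \tag{A3-3}$$

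Thus $P$ is independent of $c_0^N$.

Where $f_r\cdot b=0$, we also have $f_r\cdot u=0$, so $u$ and $b$ are parallel. Hence $\det(u,b)$ is divisible by every $f_r\cdot b$. By (A3-3),

$$(\tau_i-\tau_j)(f_i\cdot b)(f_j\cdot b)=\det(f_i,f_j)\det(u,b).$$

So $\tau_i-\tau_j$ is divisible by a form of degree $m-2$ in $b$.

But $q_s$ has degree less than $m$ in $(c_2,c_3)$, and each $H^{(j)}$ has degree two in these variables. So $\tau_j=\partial P/\partial H^{(j)}$ has degree less than $m-2$ in $b$. Therefore all the $\tau_j$ equal one polynomial $\tau$, and $u=\tau b$.

It follows that $P$ is a polynomial in $\sum_jH^{(j)}+c_1^N\cdot b$, $c_2^N$ and $b$. Equivalently, it is a polynomial in $H,c_2^N,c_3^N$. So $q_s$ is the leading symbol of an element of $S'$ of order less than $m$. Subtracting this element and using the induction of Step 6 completes the proof. ∎
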